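# Two-dimensional lattice polymers: ergodic energy windows and the slope of the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous treatment of energy windows for the self-attracting self-avoiding polymer on the square lattice. We prove that moves replacing a bounded number of bonds connect any two conformations of $N$ monomers without leaving their energy range by more than $O(\sqrt N)$ levels. Windows with an overlap of this order therefore give, in the limit of long runs, the exact density of states for every $N$, down to the ground state. Away from the ends of the spectrum, the systematic error is exponentially small in $N$ even at the border of a window. In the same range we prove that the ratio of the densities of states at adjacent levels has a continuous limit, with error $O(N^{-1/8}\sqrt{\ln N})$. This ratio can be read from a single typical conformation.

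## 1. Introduction

Wang-Landau sampling (WLS) [1] is a standard route to the density of states of model polymers. For long chains the spectrum is divided into windows, which are sampled separately and then matched. This produces distortions at the borders, which the counting rule of Schulz *et al.* [2] removes only in part.

Cunha-Netto, Dickman and Caparica [3] treated square-lattice chains of up to $N=300$ monomers by combining reptation with the adaptive windows of Ref. [4]. Wüst and Landau [5] reached $N=400$ with pull and bond-rebridging moves, noting that the latter reduce the risk of locking conformations out of a window. Replica exchange between windows is another remedy [6]. Exact enumeration has been carried to 55 steps in Ref. [7].

Sampling separate windows rests on two assumptions which, to our knowledge, have not been proved.

The first is that the chain can explore a window without leaving it. Pull moves connect all conformations when the energy is unrestricted [8], and there are reconfiguration theorems for chains filling a fixed rectangle [9]. Neither result covers an energy window. Moves that alter only a bounded stretch of the chain are nonergodic even without windows [10].

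The second is that the true density of states has a regular slope, so that a jump seen at a border must be an artifact. This asks for more than a limiting free energy, such as that of Ref. [11], since a free energy does not control the ratio of adjacent levels.

Here we establish both properties, the first for a sufficiently large but fixed class of rebridging moves. No simulations are used. Section 2 defines the model and the moves, and Section 3 identifies the systematic error of a window. Section 4 gives the sampling prescription and the constructions behind it. The theorems are stated and proved in Section 5.

## 2. The model

A *conformation* is a self-avoiding path with $N$ sites in $\mathbb Z^2$, unoriented and taken up to translation. A *contact* is a pair of neighboring monomers not joined by a bond. A conformation with $m$ contacts has energy $-\varepsilon m$, and $g_N(m)$ denotes the number of such conformations.

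Let $P$ be the perimeter, that is, the number of lattice edges with exactly one occupied end. Counting the four edges at each monomer gives

$$m=N+1-P/2. \tag{1}$$

The least perimeter of $n$ sites is $2\lceil2\sqrt n\,\rceil$, and the square spiral attains it [12]. Hence $m_{\max}=N+1-\lceil2\sqrt N\,\rceil$. A spiral ending in a straight outward tail of $r$ sites has $N+1-r-\lceil2\sqrt{N-r}\,\rceil$ contacts. These conformations realize every level from $0$ to $m_{\max}$.

A *$k$-move* replaces at most $k$ bonds by other bonds so as to give another conformation of $N$ monomers. Reptation is a 1-move, and the usual bond-rebridging moves [5] are 4-moves.

A *corner flip* is the 2-move that takes a monomer at a bend to the vacant opposite corner of its plaquette (unit square). The plaquette is *active* if the flip changes $m$ by $\pm1$. We write $U$ and $D$ for the numbers of flips that raise and lower $m$ by one. Clearly $U+D\le N$.

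We also use general *graphs*, meaning finite sets of bonds, with contacts and perimeter defined as above. A site of odd degree is called *odd*. A *switch* is a plaquette with exactly two sides in the graph, these being opposite. *Turning* it exchanges them for the other two sides, which preserves all degrees and the number of contacts. We shall use the following fact repeatedly.

**(S)** *In a graph with at most two odd sites, turning a switch whose bonds lie in different components merges those components.*

Indeed, one of the two components has only even degrees, so it stays connected when its bond is removed.

Implied constants are absolute, except that in Sections 5.2 and 5.3 they may depend on a parameter $\delta$.

## 3. Systematic errors

Consider a window $m_1\le m\le m_2$. We call its lower border *artificial* if $m_1>0$, and its upper border artificial if $m_2<m_{\max}$.

For fixed $k$, a conformation has polynomially many neighbors under $k$-moves. Propose each with the same fixed probability and reject proposals that leave the window. Accept the others with probability $\min\{1,\hat g(m)/\hat g(m')\}$, where $\hat g$ is any fixed positive function, for example the output of WLS. Let $H$ be the histogram, with rejected steps counted.

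By the ergodic theorem for finite Markov chains, $\hat g(m)H(m)$ becomes proportional to the number of conformations at level $m$ *in the class of the initial conformation*. A class is a maximal set connected by moves inside the window. Conformations outside the class cause an error that no run length removes. Such conformations exist for every $k$.

**Proposition 1.** *Let a conformation fill a rectangle of $a\times b$ sites, with $a,b>2k$, and let $m_1$ be its number of contacts. In any window $[m_1,m_2]$, its class is confined to the level $m_1$.*

*Proof.* A $k$-move vacates at most $2k$ sites, so every row and column of the rectangle remains occupied. If the occupied set changes, a new row or column is occupied too, and $P\ge2(a+b+1)$. By (1) the move leaves the window. ∎

We must therefore determine how far from a border this error extends, and how large it is.

## 4. The method

Let $k$ and $B=O(\sqrt N)$ be as in Theorem 1 below. The prescription is as follows.

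1. Cover the spectrum by windows, consecutive ones sharing $2B+1$ levels.
2. Start each window at least $B$ levels from its artificial borders, and sample it as in Section 3.
3. Discard the $B$ levels nearest each artificial border, and match consecutive windows at their common remaining level.

We now give the three constructions used in the proofs.

### 4.1 Rewiring a square

Local modifications of square-lattice polygons underlie the pattern theorem of James and Soteros [13]. We need one that also merges components.

**Lemma 1.** *Let $Q=[0,L]^2$ with $L\ge21$ odd. Let $F$ have at most two odd sites, and no site of degree above two on the boundary of $Q$. Then $F$ can be changed within distance one of $Q$ so that:*

1. *degrees outside $Q$ are unchanged, and all occupied sites in $Q$ have degree two, except for at most one of degree one;*
2. *no component is split, and the components that contained a non-corner site of $Q$ are replaced by a single component, which contains all new bonds;*
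3. *the plaquette $[6,7]\times[4,5]$ is active.*

*Proof.* Keep the bonds with an end outside $Q$ and erase the others. Let $R_i$ be the boundary of $[i-1,L-i+1]^2$. A *terminal* is a site of $R_1$ with exactly one kept bond.

*The outer ring.* Suppose a corner $c$ is a terminal. Let $c'$ be its neighbor on $R_1$ for which $cc'$ is perpendicular to the kept bond, and let $c''$ be its other neighbor. Add $cc''$ if $c'$ is a terminal, and add $cc'$ otherwise. Corners that are not terminals receive no bond.

Starting from the neighbors of the corners, move along each side toward its middle edge. Add the next edge whenever the current site has degree one. Add the middle edge only if both its ends have degree one. The added edges form straight, vertex-disjoint *runs*. At most one *leftover* site on each side still has degree one.

*The inner rings.* Add $R_2$ and $R_4$. Join each leftover site $p$ to its neighbor $p'$ on $R_2$. Delete the edge of $R_2$ from $p'$ to its clockwise successor $p''$, and join $p''$ to its neighbor on $R_3$.

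List clockwise the sites reached on $R_3$. Join them in consecutive pairs by clockwise paths along $R_3$. If one is unpaired, extend it clockwise by one edge. The first edge of each of these paths forms a switch with $R_4$, which we select. Every piece of $R_2$ is attached to one of the paths, provided there is a leftover site.

*Linking the runs.* There are three cases.

- A run containing a leftover site is already attached to $R_2$.
- Any other run with an edge not incident to a corner forms a switch with $R_2$ at that edge. Select one such switch.
- The only remaining possibility is a single edge $cc''$. Then $c'$ is a terminal and begins a run of one of the preceding kinds. The kept bonds at $c$ and $c'$ are parallel. Either their outer ends are bonded, or they form a switch, which we select.

If there is no leftover site, consider two consecutive edges of $R_2$ at the middle of a side. At most one belongs to a selected switch. Replace an unused one by the other three sides of the plaquette on its inner side. Select the resulting switch with $R_4$.

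Finally, replace the edge of $R_4$ from $(5,3)$ to $(6,3)$ by the detour through

$$(5,4),(5,5),(5,6),(6,6),(7,6),(7,5),(6,5),(6,4).$$

Flipping $(6,5)$ to $(7,4)$ loses two contacts and gains one. This gives property 3.

Property 1 holds by construction. The parity of the number of odd sites in $Q$ is unchanged, so there are still at most two odd sites in all. Every surviving piece of a component that lost a bond contains a terminal. All terminals and new bonds are linked to $R_4$ through the selected switches, which are edge-disjoint. Repeated use of (S) gives property 2. ∎

Call two sets *close* if their symmetric difference has $O(1)$ elements. A *sketch* consists of a graph $F$ with at most two odd sites, a set $\Sigma$ of edge-disjoint switches, and at most six squares of side 10, called *hubs*. We require that:

- every site of degree above two lies in a hub;
- $F$ lies in one component after all edges of the switches and hubs are added.

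**Lemma 2.** *Suppose that in a sequence of sketches consecutive graphs are close, and so are consecutive switch sets. Then the sketches can be replaced by paths, consecutive ones being close. Each path has the same numbers of sites and contacts as its sketch, up to $O(1)$. If $|\Sigma|=O(1)$, the path is close to $F$.*

*Proof.* In the first sketch, use (S) until each switch has both bonds in one component. The components are then linked through hubs alone, so there are $O(1)$ of them.

In the next sketch, begin by turning those previously turned switches that still belong to $\Sigma$. The result is close to the previous turned graph, so it has $O(1)$ components. After $O(1)$ further turns, each switch again lies in one component. Continue in this way along the sequence.

For each turned graph, enclose the hubs in the interiors of squares of bounded odd side, at mutual distance at least three. This is possible by repeatedly replacing two squares that are too near by a larger one. Apply Lemma 1 to each square whose interior meets the graph. This changes $O(1)$ bonds and leaves one path or one polygon. In the latter case delete a bond. ∎

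### 4.2 Sweeping a conformation

We dismantle a conformation along a moving front, replacing the removed part by thin wires. As in Zbarsky's enumeration algorithm [14], we cut along lines that meet few monomers.

Let $N$ be large, and let $\omega$ be a path with at most $N+O(1)$ sites. Assume it has a *handle*: it contains

$$(19,0),\dots,(-1,0),(-1,1),\dots,(19,1),$$

and all its other sites have $x\ge19$. The bond in column $-1$ is the *tip*.

Put $w=\lceil\sqrt N\rceil$ and $a_0=0$. By averaging, choose $a_j\in((j-1)w,jw]$ so that $O(\sqrt N)$ monomers lie within distance 9 of the line $x=a_j$. Stop at the first line to the right of $\omega$.

For $j$ decreasing to 1, start with the *swept set*

$$S=\{x\ge a_j\}\cup\{x\ge a_{j-1},\ y>4N\}.$$

Add the sites of the strip $a_{j-1}\le x<a_j$ one at a time. Take the rows from $y=4N$ down to $y=-4N$, each from right to left.

The *index* of $(x,y)$ is $t=x-y$. The *front* $\Gamma=\{v\in S:v-(1,1)\notin S\}$ is a staircase path with at most four corners and $2w$ horizontal edges. It has one site $\gamma_t$ of each index. Let $e_t=\gamma_t\gamma_{t+1}$. Let $p_t$ be the plaquette east of $e_t$ if $e_t$ is vertical, and north of it otherwise.

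A bond of $\omega$ is *swept* if both its ends are in $S$, and *kept* otherwise. A kept bond can meet $S$ only on $\Gamma$. Let $n_t$ count the swept bonds between indices $t$ and $t+1$. Define, with addition modulo two,

$$F=(\text{kept bonds})+\sum_t n_te_t+\sum_{t:\,n_t>0}\partial p_t, \tag{2}$$

where $\partial p_t$ is the set of four sides of $p_t$.

We say that $t$ is *empty*, *single* or *double* according as $n_t$ is zero, odd, or even and positive. On a straight part of $\Gamma$, formula (2) gives respectively no wire, one wire along the far sides of the $p_t$, or two adjacent wires.

After the last strip, set $n_t=0$ for $|t|>h$, and let $h$ decrease from $2N$ to 2. We number all these stages by $i$. There are $O(N^2)$ of them. The first graph is $\omega$, and the last has $O(1)$ bonds.

Double wires may have contacts that $\omega$ did not have, so we allow them to be separated. Call $t$ *quiet* if no monomer of $\omega$ is within distance 9 of $\gamma_t$, and all indices $t'$ with $|t'-t|\le9$ have vertical $e_{t'}$ and are of the same kind.

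For an integer $\lambda\in[-2N,2N]$, add $\partial(p_t+(1,0))$ to (2) for every quiet double index $t\le\lambda$. This moves the outer wire one step east at those indices. Call the result $F(i,\lambda)$. Let $z(i,\lambda)$ be the number of quiet double indices above $\lambda$.

**Lemma 3.** *The graphs $F(i,\lambda)$ can be made into sketches whose graphs and switch sets change by $O(1)$ when $i$ or $\lambda$ changes by one. With $|\cdot|$ denoting the number of sites,*

$$|F(i,\lambda)|\le|\omega|+O(\sqrt N), \tag{3}$$

$$P(F(i,-2N))\le P(\omega)+O(\sqrt N), \tag{4}$$

$$m(F(i,\lambda))=\mu_i+z(i,\lambda)+O(\sqrt N),\qquad \mu_i\le m(\omega). \tag{5}$$

*Proof. Degrees.* The first two terms of (2) are the image of $\omega$, modulo two, when each swept site is sent to the site of $\Gamma$ with its index. In the final stages the index is also clamped to $[-h,h+1]$. Thus only the images of the two chain ends can be odd. Center hubs at the odd sites and at the corners of $\Gamma$.

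Away from corners, a site $\gamma_t$ has at most one kept bond. It has a bond to the outer wire only if exactly one of $n_{t-1},n_t$ vanishes, and then one of $e_{t-1},e_t$ is absent. Its degree is therefore at most three, and at most two unless it is odd. Sites of the outer wire have degree two.

*Connectivity.* Let $\Sigma$ consist of the switches $p_t$, not contained in a hub, for which $e_t\in F$ and $e_{t-1}\notin F$. They are edge-disjoint.

Consider a maximal interval of nonempty indices. Its outer wire is connected, using hubs to pass corners. Each site of $F$ on the corresponding part of $\Gamma$ lies in a hub meeting the plaquettes of this interval, is bonded to the wire, or belongs to a run of edges $e_t\in F$. At the first edge of such a run, $p_t$ lies in a hub, belongs to $\Sigma$, or has a third side in $F$. In each case the site is linked to the wire.

Every connected swept portion of $\omega$ projects into one such interval. Since $\omega$ is connected, we have a sketch.

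*Closeness.* Each step changes the front, the kept bonds and the numbers $n_t$ in $O(1)$ places, and all our rules are local. Passing from one strip to the next changes the front only at indices $|t|>2N$, where there is no wire.

*Estimates.* The front contains $O(\sqrt N)$ monomers of $\omega$. The parity of $n_t$ changes only at these monomers and at the images of the chain ends. Each maximal interval of nonempty indices also meets one of these monomers, because the tip is never swept. Hence only $O(\sqrt N)$ indices are not quiet.

At a quiet index the wires use at most $n_t$ bonds. Separating them adds two bonds per stretch of quiet indices. Since the numbers of sites and bonds differ by $O(1)$, this proves (3).

Let $\mu_i$ count the contacts of $\omega$ between unswept sites. Apart from $O(\sqrt N)$ exceptions, the other contacts of $F(i,\lambda)$ join unseparated double wires, one per index. This proves (5).

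For (4), observe that the sites of indices $t$ and $t+1$ form a zigzag path $Z_t$. These paths partition the lattice edges. The perimeter is therefore twice the total number of maximal occupied segments of the $Z_t$.

At a quiet nonempty index, the unseparated wires form exactly one segment. It replaces at least one entirely swept segment of $\omega$. At a quiet empty index no segment is added. At any other index $O(1)$ segments are added. Summing over $t$ gives (4). ∎

### 4.3 Copying a conformation

The study of the border levels requires an estimate of $\ln g_N(m)$ with a power-law error. Put $\Delta=N^{3/4}\ln N$.

A *link* is a polygon with exactly two sites in its leftmost column and two in its rightmost column. Let $b_n(j)$ count the links with $n$ sites and $j-2$ contacts, up to translation. Two links can be placed side by side and merged by turning a switch, as in the usual concatenation of polygons [11]. This adds two contacts, so

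$$b_{n+n'}(j+j')\ge b_n(j)\,b_{n'}(j'). \tag{6}$$

**Lemma 4.** *For large $N$, any $N_0\ge N$ and any level $m_0$ of the $N_0$-monomer chain, there are $n=N+O(N^{3/4})$ and $j=Nm_0/N_0+O(N^{3/4})$ such that*

$$\ln b_n(j)\ge\frac N{N_0}\ln g_{N_0}(m_0)-O(\Delta).$$

*Proof.* Let $\ell=\lceil N^{1/4}\rceil$. For each conformation, choose a grid of boxes of $\ell\times\ell$ sites with at most $4N_0/\ell$ monomers on the rims of the boxes. One exists by averaging over translations. Erase the two ends of the chain up to their first exits from their boxes.

The remaining content of a box, including the half-bonds leaving it, is a *patch*. It has degree two at every monomer and contains no polygon. Its *type* records its set of half-bonds and its numbers $\nu,\mu,\rho$ of monomers, internal contacts and rim monomers. Let $W$ be the number of patches of this type. Tracing the strands from the half-bonds gives $W\le3^\nu$.

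The chain meets a connected set of at most $4N_0/\ell$ boxes. Each type is specified by $O(1+\rho)$ integers of size $O(\ell^2)$. Thus the boxes, their types and the erased ends can be chosen in $\exp O(N_0\ln\ell/\ell)$ ways. For the most frequent choice, sums over boxes satisfy

$$\sum\nu=N_0+O(N_0/\ell),\qquad\sum\mu=m_0+O(N_0/\ell),\qquad\sum\rho=O(N_0/\ell),$$

$$\sum\ln W\ge\ln g_{N_0}(m_0)-O(N_0\ln\ell/\ell).$$

By Carathéodory's theorem for cones, $(N/N_0)\sum(\nu,\mu,\rho,\ln W)$ is a combination of the vectors of at most four nonempty types, with coefficients $x_i\ge0$. Replace $x_i$ by $M_i^2$, where $M_i=\lfloor\sqrt{x_i}\rfloor$. Since $x_i\nu_i\le N$ and $\nu_i\le\ell^2$, each coordinate changes by

$$O(\sqrt{x_i}\,\nu_i)=O(\ell\sqrt N)=O(N^{3/4}).$$

Fill an $M_i\times M_i$ array with arbitrary patches of type $i$. Reflect them in alternate rows and columns, so that half-bonds match. The half-bonds leaving the array are even in number. Join them in consecutive pairs along the surrounding ring of sites, whose length is $O(N^{3/4})$. Place the arrays side by side with gaps.

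This gives $\prod_iW_i^{M_i^2}$ distinct unions of disjoint polygons. Their numbers of sites and contacts are as required, up to $O(N^{3/4})$. Each polygon contains a rim monomer, so there are $O(N^{3/4})$ polygons.

While two polygons have neighboring sites, apply Lemma 1 around those sites with $L=21$. Each application reduces the number of polygons. Then make each remaining polygon a link by pushing one leftmost and one rightmost vertical bond outward, and concatenate the links.

Altogether there are $O(N^{3/4})$ operations. Each changes the numbers of sites and contacts by $O(1)$. Each can be undone from $O(\ln N)$ bits, giving its position and either the old content of the square or the size of the polygon. The map is therefore at most $e^{O(\Delta)}$-to-one. Take the most frequent resulting pair $(n,j)$. ∎

## 5. Results

### 5.1 The entire range of energies

**Theorem 1.** *There are absolute constants $k$ and $C$ with the following property, where $B=\lceil C\sqrt N\rceil$. For every $N$, any two conformations with $m\le m'$ contacts are joined by $O(N^3)$ $k$-moves along which the number of contacts stays in $[m-B,\,m'+B]$.*

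*Proof.* We may assume that $N$ is large, since bounded $N$ is covered by increasing $k$. It suffices to find a sequence of paths with between $N$ and $N+O(1)$ sites, consecutive ones being close. Excess sites can then be trimmed from an end.

*Preparation.* If the leftmost column of the first conformation has no vertical bond, it contains a chain end. In that case extend this end one step west and one north. Now push a leftmost vertical bond 20 steps west to form a handle.

Remove $C_0\lceil\sqrt N\rceil$ monomers, one at a time, from the end farther along the chain from the tip. Apply the sweep to the shortened path. By (3), for a suitable absolute $C_0$, all its graphs have at most $N$ sites. We regard the shortening steps as additional initial stages. Estimates (4) and (5) then hold at every stage relative to the original conformation.

*Storing the missing monomers.* We replace the tip by a detour in $x\le-2$, made of two parts.

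The compact part consists of $q\ge1$ cells of $2\times2$ sites. The first is $\{-3,-2\}\times\{0,1\}$. The others follow upward in columns of $w$ cells, with successive columns to the west. Each cell starts as a unit polygon. By turning a switch it is merged with the cell below it, or with the cell to its east if it is in the bottom row. The first cell is merged with the tip. This part has perimeter $O(\sqrt N)$ and $4q+O(\sqrt N)$ contacts.

The loose part is the boundary of $[-4,-2]\times[-q'-2,-1]$, with $q'\ge1$. It is merged with the bottom of the first cell and contributes $O(1)$ contacts.

With $r=N-|F(i,\lambda)|$, take

$$q=\max\{1,\min(\lfloor r/4\rfloor,\,2N-\lambda)\}.$$

Take the least $q'$ that brings the total number of sites to at least $N+C_1$, where $C_1$ bounds the change of size in Lemma 2. The resulting graphs are still sketches with the closeness property of Lemma 3. Let $M(i,\lambda)$ be their number of contacts.

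*Holding the energy.* At $\lambda=-2N$ the loose part has bounded size, so (1) and (4) apply. At $\lambda=2N$ we have $q=1$ and $z=0$, so (5) applies. For some $B_1=O(\sqrt N)$ they give

$$M(i,-2N)\ge m-B_1,\qquad M(i,2N)\le m+B_1. \tag{7}$$

Moreover, $M=\mu_i+z+4q+O(\sqrt N)$, and $r$ varies by only $O(\sqrt N)$ with $\lambda$. Thus $M(i,\cdot)$ is within $O(\sqrt N)$ of a nonincreasing function. It changes by $O(1)$ in each step of either parameter.

Advance $i$ one step at a time. Whenever $M>m+B_1$, increase $\lambda$ until $M\le m+B_1$. Whenever $M<m-B_1$, decrease $\lambda$ until $M\ge m-B_1$. By (7) these adjustments terminate, and approximate monotonicity gives $M=m+O(\sqrt N)$ throughout. Lemma 2 converts these $O(N^3)$ sketches into paths. The first path is close to the original conformation.

At the last stage only the detour and $O(1)$ other bonds remain, and $M=4q+O(\sqrt N)$. Perform the same construction for the second conformation. Then vary $\lambda$ in the first construction until it equals the final value in the second. During this change $M$ stays within $O(\sqrt N)$ of $[m,m']$. The two final sketches are now close and have $O(1)$ switches, so their paths are close. ∎

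Call a level of a window *interior* if it is at least $B$ from every artificial border. By Theorem 1, all conformations at interior levels belong to one class, the *main class*. The ergodic theorem of Section 3 now gives the following.

**Corollary 1.** *For every $N$, the prescription of Section 4 converges almost surely to $g_N(m)$, up to overall normalization, at all levels $0\le m\le m_{\max}$.*

### 5.2 The slope of the density of states

Fix $0<\delta<1/2$ and put $\eta=N^{-1/8}\sqrt{\ln N}$.

**Theorem 2.** *There is a concave, continuously differentiable function $s$ on $(0,1)$ such that, for large $N$ and uniformly in $\delta N\le m\le(1-\delta)N$,*

$$\ln\frac{g_N(m+1)}{g_N(m)}=s'(m/N)+O(\eta). \tag{8}$$

*For each fixed $K>0$, all but a fraction $e^{-K\Delta}$ of the conformations at level $m$ satisfy*

$$\ln(U/D)=s'(m/N)+O_K(\eta). \tag{9}$$

*For some $c=c(\delta)>0$, all but a fraction $e^{-cN}$ satisfy $U,D\ge cN$.*

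The proof uses pattern counting in the manner of Kesten [15] and Madras [16]. Relating adjacent levels by counting possible moves is the idea of the broad histogram method [17].

*Proof. Step 1: coarse estimates.* Links exist with $j/n$ arbitrarily near 0 (hollow rectangles) and near 1 (filled squares). Let $s$ be the least concave function on $(0,1)$ lying above all points $(j/n,\,n^{-1}\ln b_n(j))$ with $b_n(j)>0$. Then $0\le s\le\ln4$, so $s$ is locally Lipschitz.

Fix $u\in[\delta,1-\delta]$, and let $\varphi+\theta v$ be any supporting line of $s(v)$ at $v=u$. Its coefficients are bounded in terms of $\delta$. Lemma 4 with $N_0=N$ gives

$$\ln g_N(m)\le\varphi N+\theta m+O(\Delta)\qquad\text{for all }m. \tag{10}$$

For a lower bound, let $m=uN+O(1)$. Put $h=\lceil C_2N^{3/4}\rceil$ and $v=(m-h/12)/(N-h)$. By (6), and by opening links at a rightmost bond, there are pairs $(N_0,m_0)$ with

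$$N_0\to\infty,\qquad m_0/N_0\to v,\qquad \liminf N_0^{-1}\ln g_{N_0}(m_0)\ge s(v).$$

Apply Lemma 4 with $N-h$ in place of $N$. It gives $\ln b_n(j)\ge Ns(u)-O(\Delta)$. For $C_2$ large, it also gives $0\le m-j+1\le(N-n)/6$.

Open each of these links at its rightmost bond, which leaves $j-1$ contacts. Attach an eastward tail of $N-n$ monomers with $m-j+1$ separated unit bumps. Each bump fits in six monomers and makes one contact. Hence

$$\ln g_N(m)\ge Ns(u)-O(\Delta). \tag{11}$$

Give a conformation $\omega$ the weight $e^{-\varphi|\omega|-\theta m(\omega)}$. By (10), the conformations with at most $2N$ monomers have total weight at most $e^{O(\Delta)}$. By (11), each level $m=uN+O(1)$ of the $N$-monomer chain has weight at least $e^{-O(\Delta)}$. From now on, fix translations by putting the lexicographically first chain end at the origin.

*Step 2: there are many active plaquettes.* Write $A=U+D$. Let $X$ be the total weight of the $N$-monomer conformations with $A\le\alpha N$, where $\alpha>0$ is small.

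In each of them choose at least $c_0N$ squares of side 21, with $c_0>0$ absolute. We can arrange that each has a monomer in its interior, and that they are at distance at least five from one another and from the chain ends. Apply Lemma 1 to any $J=\lfloor\alpha N\rfloor$ of these squares. There are at least $(c_0/\alpha)^J$ choices.

The result is a conformation with at most $2N$ monomers and $O(J)$ active plaquettes. Its weight differs from the original weight by a factor $e^{O(J)}$. Each chosen square is marked by an active plaquette in a fixed relative position. Thus the original conformation and the choice of squares can be recovered in at most $e^{O(J)}$ ways, by selecting the markers and the old contents. Therefore

$$X\,(c_0/\alpha)^J\le e^{O(J)+O(\Delta)},$$

with constants independent of $\alpha$. For small enough $\alpha$ this gives $X\le e^{-J+O(\Delta)}$. Let $\mathbb P_m$ be the uniform distribution at a level $m=uN+O(1)$. Dividing by the weight of that level, we obtain

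$$\mathbb P_m(A\le\alpha N)\le e^{-\alpha N/2}. \tag{12}$$

*Step 3: concentration.* Divide the plaquettes into nine families according to their coordinates modulo three. A flip does not affect the activity or the sign of any other plaquette of its family. Thus the active flips of one family partition the $N$-monomer conformations into products of two-state systems.

Within each product the weights make these systems independent. Each is in its state with more contacts with probability $p=1/(1+e^\theta)$. By Hoeffding's inequality [18], a sum of at most $N$ independent indicators deviates from its mean by more than $y$ with probability at most $2e^{-2y^2/N}$. Apply this with $y=x/9$ to each family, and divide by the weight of the level:

$$\mathbb P_m(|D-pA|>x)\le\exp\!\left(O(\Delta)-\frac{2x^2}{81N}\right). \tag{13}$$

Taking $x=\tfrac12\alpha\min(p,1-p)N$ and using (12) proves the last assertion of the theorem. Taking $x$ to be a large multiple of $\sqrt{N\Delta}=N\eta$ gives

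$$U/D=e^\theta(1+O_K(\eta)) \tag{14}$$

outside a set of probability $e^{-K\Delta}$.

*Step 4: adjacent levels.* Sum $1/U(\omega)$ over all pairs $(\omega,\omega')$ at levels $m$ and $m+1$ that differ by a corner flip. Summing first over $\omega'$ gives $g_N(m)\,\mathbb P_m(U>0)$.

On the other hand, each $\omega'$ occurs in $D(\omega')$ pairs, and in each of them $U(\omega)=U(\omega')+O(1)$. By (12) and (14), a typical $\omega'$ contributes $e^{-\theta}(1+O(\eta))$. An exceptional one contributes at most $N$. Consequently

$$g_N(m)=g_N(m+1)\,e^{-\theta}(1+O(\eta)).$$

With $m=\lfloor uN\rfloor$ and $N\to\infty$, this shows that the supporting slope at $u$ is unique. Hence $\theta=s'(u)$, and $s'$ is continuous by concavity. Taking $u=m/N$ proves (8) and (9). ∎

Formula (9) also holds under reptation without windows, although reptation is not ergodic. Every conformation counted in (11) can be straightened by advancing its eastward tail. So the class of the straight chain contains a fraction at least $e^{-O(\Delta)}$ of level $m$. Choosing $K$ large shows that (9) holds for all but a fraction $e^{-\Delta}$ of these accessible conformations.

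### 5.3 The border levels

**Theorem 3.** *Let $N$ be large, and let a window contain an interior level. At every level $m$ of the window with $\delta N\le m\le(1-\delta)N$, including the border levels, the main class contains at least $(1-e^{-cN})\,g_N(m)$ conformations, where $c=c(\delta)>0$.*

*Proof.* Some interior level is within $B$ of $m$. By Theorem 2, all but a fraction $e^{-cN}$ of the conformations at level $m$ admit at least $cN$ flips in the direction of that level. At least $cN/9>B$ of these belong to one family, so they can be performed successively. Each changes the level by one in the required direction. The conformation therefore reaches an interior level without leaving the window. ∎

## 6. Conclusions

For the square-lattice polymer, no bounded bond-exchange dynamics is ergodic in every energy window. With sufficiently rich moves, however, the defect is confined to $O(\sqrt N)$ levels next to each artificial border. Discarding these levels removes the systematic error for every chain length and over the whole spectrum. Away from the ends of the spectrum, the error is exponentially small even if they are retained. There the slope of $\ln g_N$ has a continuous limit, so a jump that persists as $N$ grows must come from the sampling.

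These results concern correctness rather than speed. We have not bounded the mixing time, and the constant $k$ given by the proof is large. It remains open whether the small move sets used in practice suffice, and whether the overlap can be made smaller than order $\sqrt N$.
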